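# Higher-Order Neural Networks, Krawtchouk Polynomials, and the Optimal Capacity for Error-Correcting Recall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many random patterns can be stored by $N$ threshold neurons with interactions of order at most $n$, when every set of $\rho N$ errors must be corrected in one step. For $n\gg\ln N$ and $0<\rho<1/4$, the capacity, optimized over *all* real synaptic weights, is found to within a power of $N$. It is the smaller of a sum of squared Krawtchouk polynomials and the load at which two patterns come too close. A single Hebbian term attains it. For $n$ proportional to $N$ this yields the capacity exponent in closed form, and a critical order beyond which the exponent cannot be raised.

---

Multi-neuron synapses are the best understood means of enlarging an associative memory. At fixed interaction order the number of retrievable patterns grows as a power of the network size [1–3], and it grows exponentially when all orders are admitted [4–7]. Recent studies treat adversarial errors and diagonal couplings at fixed order [8,9], and logarithmically growing order for sparse patterns [10]. Two questions appear to have remained open. How does capacity trade against error correction as the order passes from one extreme to the other? And how much is lost along the way by using Hebbian weights instead of optimal ones? In this note we answer both, starting from the evaluation of the general Hebbian term by Kürten and Clark [11]. The main step is an upper bound showing that the Hebbian signal-to-noise ratio limits every choice of weights.

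The network has $N$ neurons with states $\sigma_i=\pm1$, each receiving input from the other $K=N-1$. Neuron $i$ is updated to the sign of the stimulus

$$
h_i(\sigma)=\sum_{k=0}^{n}C_k,\qquad C_k=\sum_{j_1<\cdots<j_k}c_{ij_1\cdots j_k}\,\sigma_{j_1}\cdots\sigma_{j_k},\tag{1}
$$

where no summation index equals $i$. We call this a network of order $n$. Its weights are arbitrary real numbers, subject to no symmetry condition.

Let $S^1,\dots,S^p$ be independent uniform patterns in $\{\pm1\}^N$, and let $D$ denote Hamming distance. The network *stores the patterns with radius $r$* if

$$
S_i^\mu\,h_i(\sigma)>0\quad\text{for all } i,\ \mu \text{ and all }\sigma\text{ with }D(\sigma,S^\mu)\le r.\tag{2}
$$

Any $r$ errors are then removed by one parallel update or one sequential sweep. We write $H(x)=-x\ln x-(1-x)\ln(1-x)$. In asymptotic statements $n/N\to\gamma$ and $r/N\to\rho$, and "with high probability" means with probability tending to one.

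The upper bounds for arbitrary weights that are known to us are of two kinds. Counting threshold functions [2,12] limits $p$ to about twice the number of weights per neuron. For $\gamma\le1/2$ this gives the exponent $H(\gamma)$, whatever the radius. Packing arguments [4,13] account for the radius but ignore the order. In the other direction, Chou [4] showed that Kanerva's memory reaches the sphere-packing exponent $\ln2-H(\rho)$. Demircigil *et al.* [5] proved that an exponential interaction function recovers all of $e^{\alpha N}$ patterns, each from one randomly corrupted copy, if $\alpha<\frac12[\ln2-H(\rho)]$. Neither construction restricts the order.

Consider first the Hebbian weights

$$
c_{ij_1\cdots j_k}=\sum_{\mu=1}^pS_i^\mu S_{j_1}^\mu\cdots S_{j_k}^\mu .\tag{3}
$$

Reference [11] expresses $C_k$ through Pólya polynomials in the generalized overlaps $m_l^\mu=\sum_{j\ne i}(S_j^\mu\sigma_j)^l$. If $d$ of the $K$ inputs disagree with the pattern, the generating function of these polynomials is

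$$
\exp\Big[\sum_{l\ge1}\frac{(-1)^{l+1}}{l}m_lz^l\Big]=(1-z)^d(1+z)^{K-d}=\sum_kP_k(d)z^k .\tag{4}
$$

Thus they are the Krawtchouk polynomials $P_k$, and

$$
C_k=\sum_\mu S_i^\mu P_k(d_\mu),\qquad d_\mu=\#\{j\ne i:\sigma_j\ne S_j^\mu\}.\tag{5}
$$

Setting $z=1$ shows that the sum over all orders vanishes unless the inputs match a pattern exactly. The full series is therefore a look-up table, and error correction requires that it be truncated or reweighted.

We use the following standard properties of the $P_k$ [14]. Put $b(d)=2^{-K}\binom Kd$ and $\|q\|^2=\sum_db(d)q(d)^2$. The polynomials $\phi_k=P_k/\binom Kk^{1/2}$ are orthonormal for this norm. With $a_k=\sqrt{k(N-k)}$, they satisfy

$$
(K-2d)\,\phi_k(d)=a_{k+1}\phi_{k+1}(d)+a_k\phi_{k-1}(d),\tag{6}
$$

$$
(K-2k)\,\phi_k(d)=(K-d)\,\phi_k(d+1)+d\,\phi_k(d-1).\tag{7}
$$

There is also the symmetry $P_k(d)/\binom Kk=P_d(k)/\binom Kd$.

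The central quantity is

$$
\Lambda=\Lambda(n,r)=\sum_{k=0}^n\phi_k(r)^2=\max_{\deg q\le n}\frac{q(r)^2}{\|q\|^2}.\tag{8}
$$

In a stimulus $\sum_\mu S_i^\mu q(d_\mu)$, a pattern at distance $r$ supplies the signal $q(r)$, while each unrelated pattern adds the variance $\|q\|^2$. Hence $\Lambda$ is the best squared signal-to-noise ratio, per interfering pattern, of any weighted sum of Hebbian terms. We shall prove that the capacity for arbitrary weights is, up to powers of $N$,

$$
p_*=\min\big\{\Lambda(n,r),\,V(2r)^{-1/2}\big\},\qquad V(\ell)=2^{-N}\sum_{d\le\ell}\binom Nd .\tag{9}
$$

We begin with the size of $\Lambda$. Call the pair $(n,r)$ *regular* if

$$
1\le n\le N/2-1\qquad\text{and}\qquad K-2r\ge2a_{n+1}.\tag{10}
$$

This holds for large $N$ whenever $\rho<1/2$ and

$$
\gamma<\gamma_*(\rho)=\tfrac12-\sqrt{\rho(1-\rho)} .
$$

Until statement (I) below, $(n,r)$ is assumed regular. Since $a_k$ increases up to $k=n+1$, induction in (6) gives $1=\phi_0(r)\le\cdots\le\phi_n(r)$. Therefore

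$$
\phi_n(r)^2\le\Lambda\le\tfrac12N\phi_n(r)^2 .\tag{11}
$$

For $0\le d\le r$ let $\tau_d$ be the larger root of $Q_d(\tau)=(K-d)\tau^2-(K-2n)\tau+d$. The discriminant equals $(K-2d)^2-4n(K-n)$, which is positive by (10). The roots are nonnegative, their product is less than one, and $Q_d(1)=2n>0$, so both lie in $[0,1)$. From $Q_{d-1}(\tau_d)=\tau_d^2-1<0$ we get $\tau_d<\tau_{d-1}$.

Now put $t_d=\phi_n(d+1)/\phi_n(d)$. Equation (7) gives $t_0=\tau_0=1-2n/K$ and

$$
t_d-\tau_d=\frac{d}{(K-d)\,t_{d-1}\tau_d}\,(t_{d-1}-\tau_d).\tag{12}
$$

If $t_{d-1}\ge\tau_d$, the prefactor is at most $d/[(K-d)\tau_d^2]$. This is the ratio of the smaller root to the larger, and so is less than one. By induction $\tau_d\le t_d\le t_{d-1}$, whence

$$
0<\tau_d\le t_d\le1-2n/K\qquad(0\le d\le r).\tag{13}
$$

In particular, $\phi_n$ is positive and decreasing on $\{0,\dots,r\}$.

When $\gamma<\gamma_*(\rho)$, the prefactor in (12) stays bounded away from one, $\tau_d$ stays bounded away from zero, and $\tau_{d-1}-\tau_d=O(1/N)$. It follows that $t_d=\tau_d[1+O(1/N)]$ uniformly. Multiplying these ratios and using $\phi_n(0)^2=\binom Kn$, we recover the known Krawtchouk asymptotics [15] in the form

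$$
\frac1N\ln\Lambda\to\Phi(\gamma,\rho)=H(\gamma)+2\int_0^\rho\ln\tau(x)\,dx ,\tag{14}
$$

where $\tau(x)$ is the larger root of $(1-x)\tau^2-(1-2\gamma)\tau+x$. For $\gamma>0$ the integral evaluates to

$$
\Phi(\gamma,\rho)=2\big[\rho\ln(1-z)+(1-\rho)\ln(1+z)-\gamma\ln z\big]-H(\gamma),\tag{15}
$$

$$
z=\frac{1-2\rho-\sqrt{(1-2\rho)^2-4\gamma(1-\gamma)}}{2(1-\gamma)} .
$$

Indeed, the bracket is stationary at this $z$, and $(1-z)/(1+z)=\tau(\rho)$. The two expressions thus have the same $\rho$-derivative, and they agree at $\rho=0$.

Stationarity also gives $\partial_\gamma\Phi=\ln\{\gamma/[(1-\gamma)z^2]\}>0$. At $\gamma=\gamma_*$ one has $z^2=\gamma/(1-\gamma)$, $\tau(\rho)^2=\rho/(1-\rho)$ and $(1-\gamma)(1+z)^2=2(1-\rho)$. Substitution shows that $\Phi$ rises continuously from $0$ to $\ln2-H(\rho)$ as $\gamma$ runs from $0$ to $\gamma_*$.

We next show that the value of a polynomial at distance $r$ can be reconstructed, with controlled coefficients, from its values on $J=\{r,\dots,K-r\}$. Let $\|q\|_J$ denote the norm with the sum restricted to $J$, and put $R=K-2r$. On polynomials of degree at most $n$, Eq. (6) writes multiplication by $K-2d$ as a raising plus a lowering operator, each of norm at most $a_{n+1}$. Hence $\|(K-2d)q\|\le R\|q\|$. Outside $J$ we have $|K-2d|\ge R+2$, so that region carries at most a fraction $R^2/(R+2)^2\le1-1/N$ of $\|q\|^2$. Thus

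$$
\|q\|^2\le N\|q\|_J^2\qquad(\deg q\le n).\tag{16}
$$

By (8) and (16), evaluation at $r$ is a linear functional of squared norm at most $N\Lambda$ with respect to $\|\cdot\|_J$. It is therefore represented by a polynomial $g$ of degree at most $n$:

$$
q(r)=\sum_{d\in J}b(d)g(d)q(d)\quad(\deg q\le n),\qquad\|g\|_J^2\le N\Lambda .\tag{17}
$$

A conditional form of the symmetrization of Minsky and Papert [16] extends this formula to any polynomial $f$ of degree at most $n$ on $\{\pm1\}^K$. Fix a centre $\xi$, order the coordinates uniformly at random, and let $x_d$ be $\xi$ with the first $d$ coordinates flipped. Given $x_r$, the point $x_d$ with $d\ge r$ arises by flipping a random set of $d-r$ of the remaining $K-r$ coordinates. A monomial containing $k$ of those coordinates is multiplied, on average, by $\widetilde P_k(d-r)/\binom{K-r}k$, where $\widetilde P_k$ is the Krawtchouk polynomial for $K-r$ inputs. So $\mathbb E[f(x_d)\mid x_r]$ is a polynomial in $d$ of degree at most $n$, and (17) yields

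$$
f(x_r)=\sum_{d\in J}b(d)g(d)\,\mathbb E[f(x_d)\mid x_r].\tag{18}
$$

This identity has two consequences. Write $\langle\cdot\rangle$ for the average over $\{\pm1\}^K$, and $\langle\cdot\rangle_\xi$ for the average over the sphere of radius $r$ about $\xi$. The point $x_d$ is uniform on the sphere of radius $d$, so the Cauchy–Schwarz and Jensen inequalities give

$$
\langle f^2\rangle_\xi\le\|g\|_J^2\sum_{d\in J}b(d)\,\mathbb Ef(x_d)^2\le N\Lambda\,\langle f^2\rangle .\tag{19}
$$

Related bounds on the concentration of low-degree polynomials appear in Ref. [17].

Apply (19) to $f(x)=q(D(x,\mathbf 1))$, where $\mathbf 1=(1,\dots,1)$, so that $\langle f^2\rangle=\|q\|^2$. Given $d\in J$, draw $\xi$ by flipping each coordinate of $\mathbf 1$ independently with probability $\eta=(d-r)/R$, and then draw $x$ from the sphere about $\xi$. The distance $D(x,\mathbf 1)$ is distributed as a sum of $K$ independent Bernoulli variables, with total mean $r(1-\eta)+(K-r)\eta=d$. When such a sum has an integer mean, that integer is a most probable value [18]. It thus has probability at least $1/N$, and averaging (19) over $\xi$ gives the first consequence,

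$$
q(d)^2\le N^2\Lambda\,\|q\|^2\qquad(d\in J,\ \deg q\le n).\tag{20}
$$

This applies to $g$ itself, for which $\|g\|^2\le N^2\Lambda$ by (16) and (17). From now on we set $g=0$ outside $J$, so that

$$
\sum_db(d)g(d)^2\le N\Lambda,\qquad\max_d|g(d)|\le N^2\Lambda .\tag{21}
$$

For the second consequence, let $v$ be any function on the sphere of radius $r$ about $\xi$. At a point $x$ with $d=D(x,\xi)\in J$ define $U_\xi v(x)=g(d)\,\mathbb E[v(x_r)\mid x_d=x]$, and put $U_\xi v=0$ elsewhere. Multiplying (18) by $v(x_r)$ and averaging, we find

$$
\langle vf\rangle_\xi=\langle(U_\xi v)f\rangle\quad(\deg f\le n),\qquad|U_\xi v(x)|\le|g(D(x,\xi))|\,\max|v| .\tag{22}
$$

A stimulus of order $n$ therefore cannot distinguish a weight concentrated on the sphere from a certain weight spread over the cube, whose height and mean square are both controlled by $\Lambda$.

We can now bound the capacity for arbitrary weights. We shall use Bernstein's inequality: for independent centred variables with $|X_\mu|\le B$ and variances summing to at most $\Delta$,

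$$
\Pr\Big(\Big|\sum_\mu X_\mu\Big|\ge\lambda\Big)\le2\exp\Big[-\frac{\lambda^2}{2\Delta+2B\lambda/3}\Big].\tag{23}
$$

Fix a neuron $i$. Let $y_\mu=S_i^\mu$, and let $\xi^\mu$ consist of the other $K$ components of $S^\mu$. Call a polynomial $f$ of degree at most $n$ *consistent* if, for every $\mu$, $y_\mu f\ge0$ on the sphere of radius $r$ about $\xi^\mu$. Condition (2) makes $h_i$ a nonzero consistent polynomial. We shall exclude all such polynomials by repeatedly halving a test function with fresh patterns, in the manner of Gross's "golfing" construction for matrix recovery [19].

Let $w$ be a given function on $\{\pm1\}^K$ with $\max|w|\le W$. Take a batch of $L$ patterns independent of $w$, and define

$$
u_\mu=U_{\xi^\mu}(w-Wy_\mu),\qquad\bar u=\mathbb E\,u_\mu,\qquad w'=\bar u-\frac1L\sum_{\mu\in\text{batch}}u_\mu .\tag{24}
$$

The centre $\xi^\mu$ is uniform and $y_\mu$ is an independent random sign, so (22) gives $\langle\bar uf\rangle=\langle wf\rangle$. This linear identity holds for all $f$ of degree at most $n$ at once, including those chosen after the patterns are known.

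If $f$ is consistent, then $(w-Wy_\mu)f=wf-W|f|\le0$ on the sphere about $\xi^\mu$. By (22), $\langle u_\mu f\rangle\le0$. Hence

$$
\langle wf\rangle\le\langle w'f\rangle\qquad\text{for every consistent }f.\tag{25}
$$

On the other hand, $w'$ is small. By (21) and (22), each value $w'(x)$ is an average of $L$ independent centred variables of modulus at most $4WN^2\Lambda$ and variance at most $4W^2N\Lambda$. For $N\ge12$ and $L=\lceil16N^3\Lambda\rceil$, inequality (23) gives

$$
\Pr\big(|w'(x)|>W/2\big)\le2\exp\Big[-\frac{L}{32N\Lambda+16N^2\Lambda/3}\Big]\le2e^{-2N}.\tag{26}
$$

Summing over $x$, we have $\max|w'|\le W/2$ except with probability at most $2^Ne^{-2N}$.

Now start from $w_0=\pm$ the indicator of a single point $x$. Repeat the step with $N$ disjoint batches, taking $W=2^{-k}$ to pass from $w_k$ to $w_{k+1}$. Each $w_k$ depends only on the first $k$ batches, so (26) applies conditionally as long as the earlier steps have succeeded. There are $2^N$ starting functions and $N$ steps. Except with probability at most $N(2/e)^{2N}$, all steps succeed for all starting functions. In that event (25) gives, for every $x$ and every consistent $f$,

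$$
\pm2^{-K}f(x)=\langle w_0f\rangle\le\langle w_Nf\rangle\le2^{-N}\max|f| .
$$

Thus $\max|f|\le\frac12\max|f|$, and $f=0$. The argument used $NL\le17N^4\Lambda$ patterns, so we have proved the following.

**(I)** *Let $N\ge12$, let $(n,r)$ be regular, and let $p\ge17N^4\Lambda(n,r)$. With probability at least $1-N(2/e)^{2N}$, no network of order $n$ stores the patterns with radius $r$.*

A second obstruction, independent of the order, is familiar from the minimum distance of random codes [13]. Suppose that $1\le D(S^\mu,S^\nu)\le2r+1$, and choose a neuron $i$ at which the two patterns differ. Some configuration of its inputs lies within distance $r$ of both patterns, and there (2) demands both signs of $h_i$. For $2r<N$, a given pair of patterns is this close with probability at least $V(2r)$. These events are pairwise independent. By Chebyshev's inequality, the probability that none occurs is at most $1/[\binom p2V(2r)]$.

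**(II)** *If $2r<N$ and $p\ge NV(2r)^{-1/2}$, then with high probability no network of any order stores the patterns with radius $r$.*

It remains to show that the single Hebbian term $h_i=C_n$ works until one of these obstructions is nearly reached. Put $s=\lceil(2K/n)\ln N\rceil$, and suppose that $(n,r+s)$ is regular. Applying (20), (11) and (13) at radius $r+s$, we obtain for all $d$ in the window $r+s\le d\le K-r-s$

$$
\phi_n(d)^2\le N^3\phi_n(r+s)^2\le N^3(1-2n/K)^{2s}\phi_n(r)^2\le N^{-5}\phi_n(r)^2 .\tag{27}
$$

Let $\psi$ equal $\phi_n$ in this window and zero outside it, and put $X_i(\sigma)=\sum_\nu S_i^\nu\psi(d_\nu)$. For fixed $i$ and $\sigma$, the summands are independent and centred. They have variance at most one and modulus at most $N^{-2}\phi_n(r)$. If $p\le\Lambda/N^2$, then $2p\le\phi_n(r)^2/N$ by (11), and (23) gives

$$
\Pr\big(|X_i(\sigma)|\ge\phi_n(r)\big)\le2\exp\Big[-\frac1{N^{-1}+N^{-2}}\Big]\le2e^{-K}.
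$$

We sum this bound over all $N$ neurons and all $2^K$ input configurations. Outside the resulting exceptional event, suppose that $d_\mu\le r$ and that every other $d_\nu$ lies in the window. Then (5) and (13) give

$$
\binom Kn^{-1/2}S_i^\mu C_n=\phi_n(d_\mu)+S_i^\mu X_i(\sigma)\ge\phi_n(r)-|X_i(\sigma)|>0 .
$$

Since $d_\nu$ equals $D(\sigma,S^\nu)$ or $D(\sigma,S^\nu)-1$, this proves the next statement.

**(III)** *Let $(n,r+s)$ be regular and $p\le\Lambda(n,r)/N^2$. With probability at least $1-2N(2/e)^K$, the Hebbian network $h_i=C_n$ has the following property for every $\mu$. It maps to $S^\mu$ every state $\sigma$ such that $D(\sigma,S^\mu)\le r$ and $r+s<D(\sigma,S^\nu)<N-r-s$ for all $\nu\ne\mu$.*

The last condition holds throughout all the balls of radius $r$ if every distance between two patterns lies strictly between $2r+s$ and $N-2r-s$. The probability that this fails is at most

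$$
p^2\,V(2r+s).\tag{28}
$$

To combine the three statements, fix $\rho<1/4$. The quantity $V(2r)^{-1/2}$ has exponent $\frac12[\ln2-H(2\rho)]$, which lies strictly between $0$ and $\ln2-H(\rho)$. There is therefore a unique *critical order* $\gamma_c(\rho)\in(0,\gamma_*)$ at which $\Phi(\gamma_c,\rho)$ equals this exponent.

**Theorem.** *Let $n/\ln N\to\infty$, $n/N\to\gamma\in[0,1]$ and $r/N\to\rho\in[0,1/4)$, and define $p_*$ by (9).*

*(a) If $p\ge17N^4p_*$, then with high probability no network of order $n$ stores the patterns with radius $r$.*

*(b) If $p\le N^{-A}p_*$, then with high probability a single Hebbian term of order at most $n$ stores them with radius $r$. For $\gamma<\gamma_c$ one may take $A=2$. For $\gamma\ge\gamma_c$, $A$ is a constant depending on $\gamma$ and $\rho$ if $\rho>0$, and $A=O(\ln N)$ if $\rho=0$.*

*In particular, the optimal capacity is $\exp[N\alpha_c+o(N)]$, where*

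$$
\boxed{\;\alpha_c(\gamma,\rho)=\begin{cases}\Phi(\gamma,\rho),&\gamma\le\gamma_c(\rho),\\[3pt]\frac12\,[\ln2-H(2\rho)],&\gamma\ge\gamma_c(\rho).\end{cases}\;}\tag{29}
$$

For the proof, suppose first that $\gamma\le\gamma_c$. Since $s=o(N)$, both $(n,r)$ and $(n,r+s)$ are regular for large $N$, and (a) follows from (I) and (II). If $\gamma<\gamma_c$, then $p_*=\Lambda$ for large $N$, and (28) is exponentially small by (14). Statement (III) then gives (b) with $A=2$.

If $\gamma=\gamma_c$, then $s=O(\ln N)$. The elementary bound $V(\ell+1)/V(\ell)\le(N+1)/(\ell+1)$ shows that (28) is at most

$$
N^{-2A}\Big(\frac{N+1}{2r+1}\Big)^s .
$$

This tends to zero for a suitable $A\ge2$ of the stated size, and (III) again gives (b).

Finally, if $\gamma>\gamma_c$, choose $n'=\lfloor\gamma'N\rfloor$ with $\gamma_c<\gamma'<\min(\gamma,\gamma_*)$. For large $N$ we have $\Lambda(n,r)\ge\Lambda(n',r)\ge V(2r)^{-1/2}$, so that $p_*=V(2r)^{-1/2}$. Part (a) follows from (II), and part (b) from the preceding argument applied to $C_{n'}$. This completes the proof.

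Optimizing the weights thus gains nothing in the exponent over one-shot Hebbian learning. Nor does asymmetry of the weights, or the presence of several orders. For $\rho>0$ and $0<\gamma<\gamma_c$, the exponent (29) lies strictly below both the counting bound and the close-pair bound, since $\tau<1$ in (14). At $\gamma=0.04$ and $\rho=0.05$, for example, Eq. (15) gives $\alpha_c\approx0.159$, while those bounds are $0.168$ and $0.184$. At $\rho=0$ the critical order solves $H(\gamma_c)=\frac12\ln2$, so the exponent saturates already at $n\approx0.11N$.

The theorem is informative also when $\ln N\ll n\ll N$. The Krawtchouk symmetry, together with (11) and with (13) applied after interchanging $n$ and $r$, gives the optimal capacity in this range as

$$
\binom Kn\,\big[1-2\rho+o(1)\big]^{2n}.\tag{30}
$$

Each additional order therefore costs a factor $(1-2\rho)^2$ relative to the number of weights, and no learning rule avoids this cost.

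Statement (III) also covers random errors, for any $\rho<1/2$ and $0<\gamma<\gamma_*(\rho)$. Let $p=e^{\alpha N}$, and corrupt a pattern at $r$ randomly chosen sites. The resulting state is independent of the other patterns, so it violates the distance condition in (III) with probability at most $2pV(r+s)$. A given pattern is therefore recovered with high probability if $\alpha<\Phi(\gamma,\rho)$. All patterns are recovered, each from one corrupted copy, if in addition $\alpha<\frac12[\ln2-H(\rho)]$. Since $\Phi\to\ln2-H(\rho)$ as $\gamma\to\gamma_*$, every rate below those of Demircigil *et al.* and of Chou is reached by a single term of order less than $\gamma_*N$. With ten percent errors, orders below $N/5$ suffice.

For recall of a given pattern from random errors, the exponent $\Phi$ is again the best possible among stimuli $\sum_\mu S_i^\mu q(d_\mu)$ with a prescribed nonzero polynomial $q$ of degree at most $n$. This class includes the polynomial dense associative memories of Ref. [3]. To see this, let $p\ge N^4\Lambda$ and consider an uncorrupted neuron. Its signal satisfies $|q(r)|\le\Lambda^{1/2}\|q\|$. Condition on which of the other patterns have $d_\nu\in J$, and on the contributions of the rest. With high probability there are at least $p/2$ patterns of the first kind. Their contributions are independent and symmetric, with variance at least $\|q\|^2/N$ by (16) and modulus at most $N\Lambda^{1/2}\|q\|$ by (20). By the Berry–Esseen theorem, their sum falls in any given interval of length $2|q(r)|$ with probability $O[(N^3\Lambda/p)^{1/2}]\to0$. The total crosstalk is symmetric and exceeds the signal in modulus with high probability, so the neuron errs with probability tending to $1/2$.

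The fermion analogy of Ref. [11] has a counterpart for the capacity. By (7), the functions $b(d)^{1/2}\phi_k(d)$ are the orbitals, with energies $2k-K$, of a particle hopping on the sites $0,\dots,K$ with amplitude $-a_d$ between $d-1$ and $d$. Hence $b(r)\Lambda(n,r)$ is the density at site $r$ in the ground state of $n+1$ free spinless fermions, a system known as the Krawtchouk ensemble [20]. The order-limited capacity $\Lambda$ is the sphere-packing number $1/b(r)$ multiplied by this density. For $\gamma<\gamma_*$, the site $r$ lies in the exponentially small tail outside the Fermi sea. The edge of the sea reaches it at $\gamma=\gamma_*$, the same relation that governs the first linear-programming bound for binary codes [14].

The scope of these results should be kept in view. Our upper and lower bounds differ by powers of $N$, so they add nothing at fixed order. The bound for arbitrary weights concerns one-step correction of all errors around all patterns. We have not proved that it persists when only most errors must be corrected, when a fraction of the patterns may be lost, or when recall may take many steps. Within that scope the exponentially large optimization over the weights can be dispensed with, since the Hebbian stimulus (5), computed from the $p$ overlaps alone, already attains the optimal exponent.
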